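# Degree Corrections Can Close the Information–Computation Gap in Stochastic Block Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study community detection in sparse block models whose unobserved degree corrections follow a power law of exponent $\tau>3$. Without corrections, models with five or more communities, or with two very unequal ones, can be solved by exhaustive search below the Kesten–Stigum threshold, where no efficient method is known. We show that heavy tails remove this gap. For every block model with equal expected degrees there is an explicit interval of exponents in which the Kesten–Stigum threshold is exact, for both recovery and testing, at every degree. The threshold is attained in polynomial time. We then find the exponent at which the gap returns. For two very unequal communities, and for sufficiently many symmetric ones, it is the unique root $\tau_c\in(3,4)$ of a Gaussian integral equation. The threshold is exact at large degree if $\tau<\tau_c$, and can be beaten at every degree if $\tau_c<\tau<4$. For $k$ symmetric communities, $\tau_c=3+(2+o(1))\log k/k$.

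## 1. Introduction

The stochastic block model (SBM) is the standard model of a network with communities, but its degrees are much more homogeneous than those of real networks. Karrer and Newman (2011) therefore gave each vertex its own degree correction, obtaining the DCSBM. Mukherjee and Sen (2017) asked when the two models can be told apart, and found sharp thresholds for detecting corrections with the communities as a nuisance parameter. Behind this model selection problem lies a broader question: do degree corrections change what can be learned about the communities? We exchange the roles of the two parameters and show that they change it qualitatively.

Let labels $z_1,\dots,z_n\in[k]$ be i.i.d. with law $\pi$. Independently, let corrections $\theta_1,\dots,\theta_n$ be i.i.d. with law $\nu$ and mean one. Given these, the adjacency entries $Y_{ij}$ of the graph $G$ are independent, with
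$$
\mathbb P(Y_{ij}=1\mid z,\theta)=\frac{d\,\theta_i\theta_jQ_{z_iz_j}}{n}\wedge1. \tag{1.1}
$$
Only $G$ is observed, and $k,\pi,Q,\nu,d$ do not depend on $n$. We consider two tasks.

*Testing* is to distinguish (1.1) from the null model $\mathbb P_0$ with $Q\equiv1$, which has the same corrections and no communities. A test is asymptotically powerful if its two error probabilities tend to zero.

*Weak recovery* is to find $f=f(G)\in[-1,1]^n$ with $\liminf\mathbb E\,\mathrm{corr}(f)>0$, where
$$
\mathrm{corr}(f)=\Big|\frac1n\sum_i f_i(e_{z_i}-\pi)\Big|
$$
and $e_a$ is a coordinate vector. It is *impossible* if $\mathbb E\,\mathrm{corr}(f)\to0$ for every sequence of estimators.

Let $\Phi=\mathbb E\theta^2$, and let $\lambda$ be a nontrivial eigenvalue of largest modulus of $P=Q\,\mathrm{diag}(\pi)$. The Kesten–Stigum (KS) threshold is
$$
d_{\rm KS}=1/(\lambda^2\Phi).
$$

For the SBM, Decelle et al. (2011) predicted that efficient recovery is possible exactly above $d_{\rm KS}$. Algorithms reaching it are due to Massoulié (2014), Mossel, Neeman and Sly (2018), and Abbe and Sandon (2018). Sohn and Wein (2025) give evidence of hardness below it. The threshold is also the information-theoretic one for two equal communities (Mossel, Neeman and Sly, 2015), for three (OpenAI, 2026), and for four at large degree (Mossel, Sly and Sohn, 2022).

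With five or more communities, exhaustive search can succeed below $d_{\rm KS}$ (Abbe and Sandon, 2018; Banks et al., 2016; see also Coja-Oghlan et al., 2018). A gap also appears at large degree for two communities when the smaller has mass below $p_*=1/2-1/\sqrt{12}$ (Caltagirone, Lelarge and Miolane, 2018). This information–computation gap is a central feature of the theory.

Much less is known with corrections. Gulikers, Lelarge and Massoulié (2017) reached $d_{\rm KS}$ for two communities with bounded corrections, and Stephan and Massoulié (2022) extended the spectral theory to inhomogeneous graphs. Gulikers, Lelarge and Massoulié (2018) proved an impossibility bound for $\mathbb P(\theta>t)\le t^{-\beta}$ with $\beta>8$, which matches $d_{\rm KS}$ only for two communities. Our results are as follows.

(a) Both tasks can be solved in polynomial time above $d_{\rm KS}$, for every $k$ and every $\nu$ of finite variance (Theorem 3.1).

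(b) For power laws with $3<\tau\le3+\min_a\pi_a/(2k)$, the KS threshold is exact for every $Q$, so there is no gap (Theorem 3.2). To our knowledge this is the first such result for a class of models with arbitrarily many communities.

(c) In the two classical families with a gap, a Gaussian integral governs the transition (Theorem 3.3). For two unequal communities, and for sufficiently many symmetric ones, it gives a sharp critical exponent (Theorem 3.4).

The mechanism has relatives elsewhere. Irregular degrees let iterative decoders approach capacity (Luby et al., 2001). Power laws can also make the first-order transition of the ferromagnetic Potts model continuous, below a critical exponent in $(3,4)$ (Iglói and Turban, 2002; Giardinà et al., 2025). Those works do not concern planted communities. Our proofs use the tree recursion and Gaussian approximation of Sly (2011), and the truncated second moment of Mossel, Sly and Sohn (2024). The estimator builds on the walk counts of Mossel, Neeman and Sly (2018) and Hopkins and Steurer (2017). The entropy argument for Theorem 3.3(ii) is in the spirit of Méasson, Montanari and Urbanke (2008).

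### Assumptions and Notation

(I) **Equal expected degrees.** We have $k\ge2$ and $\rho:=\min_a\pi_a>0$. The matrix $Q$ is symmetric with positive entries, $Q\pi=\mathbf 1$, and $\lambda\neq0$. Thus $|\lambda|<1$, and a degree alone says nothing about a label.

(II) **Power laws.** For $\tau>3$, the class $\mathcal R_\tau$ consists of the mean-one laws with density $g(t)t^{-\tau}$, where $g$ is nondecreasing and bounded. It contains the Pareto, Lomax, Fréchet, inverse gamma and log-logistic laws of that exponent. We write $\alpha=\tau-3$. The size-biased correction $\theta^*$ has density $g(t)t^{-2-\alpha}$ and mean $\Phi<\infty$.

(III) **Isotropic models.** A model is *isotropic* if $Q_{ab}=1+\lambda(\mathbf 1\{a=b\}/\pi_a-1)$ and either $k=2$ or $\pi$ is uniform. Every two-community model is isotropic. We call the uniform case *symmetric*.

For $v\in\mathbb R^k$ put $\langle v\rangle=\sum_a\pi_av_a$, with products taken coordinatewise. Let $\phi_2,\dots,\phi_k$ be orthonormal eigenvectors of $P$ in $L^2(\pi)$, orthogonal to $\mathbf 1$, with eigenvalues $\lambda_2=\lambda,\dots,\lambda_k$. Then $Q_{ab}-1=\sum_l\lambda_l\phi_l(a)\phi_l(b)$. Positive constants $c,C$ may change from line to line.

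## 2. Tests and Estimators

**The Cycle Test.** Take an even $\ell$ tending to infinity sufficiently slowly. Reject $\mathbb P_0$ if the number of $\ell$-cycles exceeds $\{(d\Phi)^\ell+(d\Phi\lambda)^\ell/2\}/(2\ell)$.

**The Walk Estimator.** Suppose $d>d_{\rm KS}$. Choose $\eta>0$ and then $M$ so that
$$
s_0:=(1-3\eta)d\lambda^2\Phi_M>1,\qquad \Phi_M:=\mathbb E\big[\theta^2\,\mathbf 1\{\mathrm{Poi}(\eta d\theta)\le M\}\big].
$$
Split $[n]$ into probe sets $V_1,V_2,V_3$ of size $\lfloor\eta n\rfloor$ and a remainder $V\ni1$ of size $N$. For $i\in V$, let $D_i^{(t)}$ count its neighbours in $V_t$. *Retain* $i$ if $D_i^{(3)}\le M$.

Let $\ell$ be the least even integer with $s_0^\ell\ge n$. For a sequence $\gamma=(i_0,\dots,i_\ell)$ of distinct vertices of $V$, set
$$
X_\gamma=\mathbf 1\{\text{all }i_t\text{ are retained}\}\prod_{t=1}^{\ell}\Big(Y_{i_{t-1}i_t}-\frac{D^{(1)}_{i_{t-1}}D^{(2)}_{i_t}}{\eta^2dn}\Big).
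$$
Using two different probe sets centres the product without knowledge of $\theta$.

Draw $\lceil1/\varpi\rceil$ independent uniform colourings of $V$ with $\ell+1$ colours, where $\varpi=(\ell+1)!/(\ell+1)^{\ell+1}$. Let $w_\gamma$ be $1/\varpi$ times the fraction of colourings that give the vertices of $\gamma$ distinct colours. Then $\mathbb Ew_\gamma=1$ and $\mathbb Ew_\gamma^2\le2$. With $\kappa=d|\lambda|\Phi_M$, put
$$
Z_j=N(\kappa N/n)^{-\ell}\sum_{\gamma:\,1\to j}w_\gamma X_\gamma .
$$
For $j\in V\setminus\{1\}$, output $f_j=Z_j/K$ clipped to $[-1,1]$, where $K$ is a large constant. Put $f_j=0$ elsewhere. Since $\ell=O(\log n)$, dynamic programming over sets of colours computes $f$ in polynomial time (Alon, Yuster and Zwick, 1995).

**The Posterior Estimator.** Put $f_1=0$ and $f_j=\mathrm{sign}(\mathbb E[Q_{z_1z_j}\mid G]-1)$ for $j\ge2$. We do not claim that this can be computed efficiently.

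## 3. Main Results

### 3.1. Above the threshold

**Theorem 3.1.** *Let $\nu$ be any law on $(0,\infty)$ with mean one and $\Phi<\infty$. If $d>d_{\rm KS}$, the Walk Estimator achieves weak recovery and the Cycle Test is asymptotically powerful.*

We say that the KS threshold is **exact** for $(\pi,Q,\nu)$ if the following hold even when $\theta$ is revealed:

- weak recovery is impossible for every $d\le d_{\rm KS}$;
- $\mathbb P$ is contiguous to $\mathbb P_0$ for every $d<d_{\rm KS}$, so that no test is asymptotically powerful.

By Theorem 3.1, exactness means that the statistical and computational thresholds coincide, and that ignorance of $\theta$ does not move them.

### 3.2. Exponents near three

**Theorem 3.2.** *Let $\nu\in\mathcal R_\tau$.*

**i.** *If $3<\tau\le3+\rho/(2k)$, the KS threshold is exact for every $Q$.*

**ii.** *For each $\delta>0$ and all sufficiently large $k$, it is exact for every symmetric model with $3<\tau\le3+(1-\delta)\log k/k$.*

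For example, take $k$ equal communities with rates $a/n$ within and $b/n$ across, and $3<\tau\le3+1/(2k^2)$. Weak recovery is then possible if and only if
$$
(a-b)^2\,\mathbb E\theta^2>k\,(a+(k-1)b),
$$
and whenever it is possible it can be done in polynomial time.

### 3.3. The critical exponent

Let $z\sim\pi$, and observe $W=\sqrt{y/((k-1)\pi_z)}\,e_z+N(0,I_k)$. Define
$$
\Psi(y)=\mathbb E\sum_a\frac{\mathbb P(z=a\mid W)^2}{\pi_a}-1,\qquad
J_\tau(x)=\int_x^\infty\frac{\Psi(y)-y}{y^{\tau-1}}\,dy .
$$
For $3<\tau<4$ the integral converges for all $x\ge0$, by Lemmas 5.2 and 5.3.

**Theorem 3.3.** *Consider an isotropic model with $\nu\in\mathcal R_\tau$ and $3<\tau<4$.*

**i.** *If $J_\tau(x)<0$ for all $x\ge0$, there is $\lambda_0(\pi,\tau)>0$ such that the KS threshold is exact whenever $|\lambda|\le\lambda_0$.*

**ii.** *If $J_\tau(0)>0$, then for every $\lambda$ there is $d_*<d_{\rm KS}$ such that the Posterior Estimator achieves weak recovery for all $d\in[d_*,d_{\rm KS}]$.*

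Small $|\lambda|$ means large degree at the threshold. Part ii has no such restriction.

**Theorem 3.4.** *There is an absolute constant $k_0$ with the following property. Suppose that $k=2$ and $\rho<p_*$, or that $\pi$ is uniform and $k\ge k_0$. Then the equation*
$$
\int_0^\infty\frac{\Psi(y)-y}{y^{\tau-1}}\,dy=0
$$
*has a unique root $\tau_c\in(3,4)$. Theorem 3.3(i) applies for $3<\tau<\tau_c$, and Theorem 3.3(ii) applies for $\tau_c<\tau<4$. For uniform $\pi$,*
$$
\tau_c=3+(2+o(1))\frac{\log k}{k}.
$$
*Moreover, for uniform $\pi$ and every $k\ge5$, Theorem 3.3(ii) applies to all $\tau$ close enough to $4$.*

The reason for the transition is as follows. Suppose each neighbour carries a small amount $x$ of information. Vertices with corrections of order $1/x$ then receive a nearly Gaussian signal of strength $y\asymp1$, and return $\Psi(y)$ in place of the linear prediction $y$. These vertices contribute a multiple of $J_\tau(0)x^{\tau-2}$ to the recursion. For $\tau<4$ this dominates the quadratic term that creates the gap in the SBM.

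## 4. Generalizing the Assumptions

**The law of the corrections.** Monotonicity of $g$ is used only to prove exactness. The proof of Theorem 3.3(ii) needs only that $g$ be bounded with a positive limit.

**Few symmetric communities.** The constant $k_0$ enters only through the claim that $\Psi(y)-y$ changes sign once. We have not proved this for $5\le k<k_0$. For those $k$ we obtain exactness near $\tau=3$ and a gap near $\tau=4$, but not a single critical exponent.

**Small degrees.** For large $k$ and arbitrary $\lambda$, Theorems 3.2(ii) and 3.4 locate the transition in $\tau-3$ up to a factor $2+o(1)$.

**What is not claimed.** We do not treat $\tau=\tau_c$ or the optimal accuracy above the threshold. We also do not prove computational hardness in the interval $[d_*,d_{\rm KS}]$.

## 5. Properties of Poisson Experiments

Let $\mathcal U=\{u\in\mathbb R^k:u\ge-1,\ \langle u\rangle=0\}$. A point $u\in\mathcal U$ *encodes* the probability vector $(\pi_a(1+u_a))_a$. Let $\mu$ be a finite measure on $\{v\in\mathcal U:v>-1\}$ with $\int v\,d\mu=0$.

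In the *Poisson experiment* $\mu$, we draw $z\sim\pi$ and observe a Poisson process of intensity $(1+v_z)\mu(dv)$. Let $u$ encode the posterior, and put
$$
\Gamma=\int vv^{\mathsf T}d\mu,\qquad y=y(\mu)=\int\langle v^2\rangle\,d\mu,\qquad \chi(\mu)=\mathbb E\langle u^2\rangle\le k-1 .
$$
Call $\mu$ *isotropic* if $\Gamma_{ab}=y(\mathbf 1\{a=b\}/\pi_a-1)/(k-1)$. This always holds for $k=2$. It also holds when $\pi$ is uniform and $\mu$ is permutation invariant.

**Lemma 5.1.** *If $y\le\rho$, then $\chi(\mu)\le y(1+2\sqrt{y/\rho})$. If $\pi$ is uniform and $\mu$ is isotropic, then for every $y$,*
$$
\chi(\mu)\le e^y-1+\sqrt{(e^y-1)(e^y-1-y)} .
$$

**Lemma 5.2.** *There is $C=C(\pi)$ such that*
$$
|\chi(\mu)-y|\le C(y\wedge y^2),\qquad \mathbb E\langle u^4\rangle\le\int\langle v^4\rangle\,d\mu+C(y\wedge y^2).
$$

Gu and Polyanskiy (2023) prove a related approximate subadditivity of $\chi^2$-information.

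**Lemma 5.3.** *If the $\mu_j$ are isotropic, $y(\mu_j)=y$ and $\int\langle v^4\rangle\,d\mu_j\to0$, then $\chi(\mu_j)\to\Psi(y)$.*

**Lemma 5.4.** *Put $h(y)=\Psi(y)-y$.*

**i.** *If $k=2$ and $\rho<p_*$, or if $\pi$ is uniform and $k\ge5$, then $h(y)\sim cy^2$ as $y\downarrow0$, with $c>0$.*

**ii.** *Under the hypothesis of Theorem 3.4, there is $y_0$ with $h>0$ on $(0,y_0)$ and $h<0$ on $(y_0,\infty)$.*

**iii.** *For uniform $\pi$, fixed $t>0$ and $\tau=3+t\log k/k$, we have $J_\tau(0)=(1/2-1/t+o(1))\,k/\log k$.*

## Appendix A. Proofs of Main Results

### A.1. Reduction to trees

Let $\mathcal T$ be the following marked tree. The root has label $\sim\pi$ and correction $\sim\nu$. A vertex with correction $\theta$ has $\mathrm{Poi}(d\theta)$ children. Their corrections are i.i.d. copies of $\theta^*$, and their labels are drawn independently from the parent's row of $P$. Let $\mathcal T^*$ be the same tree with a size-biased correction at the root. The shape and corrections are independent of the labels.

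We use the standard local limit theorem (Bollobás, Janson and Riordan, 2007; van der Hofstad, 2024, Chapter 3). For fixed $r$, the marked $r$-neighbourhoods of vertices $1$ and $2$ in $G$ converge jointly to those of the roots of two independent copies of $\mathcal T$.

Suppose that the subtrees of all children of a vertex are observed in the same way. Let $u$ encode the posterior of one child's label given its own subtree. Given that the parent has label $a$, this observation has likelihood ratio $1+(Pu)_a$ with respect to its marginal law. Hence, given the parent's correction $\theta$, the children form the Poisson experiment
$$
\mu=d\theta\,\mathrm{Law}(Pu),\qquad y(\mu)\le\beta\theta,\qquad \beta:=d\lambda^2\,\mathbb E\langle u^2\rangle. \tag{A.1}
$$
In isotropic models $Pu=\lambda u$ and $y(\mu)=\beta\theta$. For the observations used below, $\mu$ is then isotropic.

For bounded measurable $f$, put $J[f](x)=\int_x^\infty(f(y)-y)y^{-2-\alpha}dy$. Since $g(0+)=0$, a change of variables and Fubini's theorem give
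$$
\mathbb Ef(\beta\theta^*)-\beta\Phi=\beta^{1+\alpha}\!\int_0^\infty\!(f(y)-y)\,g(y/\beta)\,y^{-2-\alpha}dy=\beta^{1+\alpha}\!\int_0^\infty\! J[f](\beta t)\,dg(t). \tag{A.2}
$$

**Proposition A.1.** *Let $\nu\in\mathcal R_\tau$. Suppose that $J[f](x)<0$ for all $x>0$, and that $\chi(\mu)\le f(\beta\theta)$ for the measures in (A.1). Then the KS threshold is exact.*

*Proof. Step 1: the tree.* Let $d\le d_{\rm KS}$. Let $x_r=\mathbb E\langle u^2\rangle$ for the root of $\mathcal T^*$, given the tree and the labels at depth $r$. By the Markov property, $x_r$ decreases to some $x\ge0$. By (A.1),
$$
x_{r+1}\le\mathbb Ef(d\lambda^2x_r\theta^*).
$$
The right side is continuous in $x_r>0$, because $\theta^*$ has a density. If $x>0$, then (A.2) gives $x<d\lambda^2\Phi x\le x$, which is absurd. Thus $x_r\to0$. By Lemma 5.2, the corresponding quantity for $\mathcal T$ is at most $Cx_{r-1}$.

*Step 2: the graph.* Let $B$ be the set of vertices at distance less than $r$ from vertex $1$. Condition on $G$, $\theta$ and the labels outside $B$. The posterior of $z_B$ is proportional to $\prod_{i\in B}\pi_{z_i}$, times the factors $Q_{z_iz_j}$ of the edges meeting $B$, times the non-edge factors.

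The size of $B$ and the corrections in it are tight. Also $\max_j\theta_j=o(\sqrt n)$ and $n^{-1}\sum_j\theta_je_{z_j}\to\pi$ in probability. Since $Q\pi=\mathbf 1$, the non-edge factors multiply to $\exp(-d\sum_{i\in B}\theta_i+o_P(1))$, uniformly in $z_B$. The posterior therefore differs from the tree posterior by $o_P(1)$.

With high probability $2\notin B$. Letting $n\to\infty$ and then $r\to\infty$, we obtain
$$
\mathbb E\,\big|\mathbb E[q(z_1,z_2)\mid G,\theta]\big|\to0\quad\text{whenever }\sum_a\pi_aq(a,b)=0\text{ for all }b. \tag{A.3}
$$
For $q(a,b)=(e_a-\pi)\cdot(e_b-\pi)$, the left side plus $C/n$ bounds $\mathbb E\,\mathrm{corr}(f)^2$ for every estimator. So weak recovery is impossible.

*Step 3: contiguity.* Let $d<d_{\rm KS}$, and choose $\Phi<\Phi'<\Phi''<1/(d\lambda^2)$. For two labelings $z,z'$ put
$$
R=\sum_i\theta_i\xi_i,\qquad \xi_i=\big(\phi_l(z_i)\phi_m(z_i')\big)_{2\le l,m\le k}.
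$$
If $z,z'$ are independent draws from the prior, the $\xi_i$ are i.i.d., bounded and centred, with identity covariance. Uniformly over unit vectors $e$, the function $\log\mathbb E\exp(t\,e\cdot\xi_i)$ is at most $Ct^2$, and is $(1+o(1))t^2/2$ as $t\to0$. Use the first bound when $\theta_i$ exceeds a large constant, and the second otherwise. The law of large numbers then gives $t_0>0$, and an event $\Theta_n$ for $\theta$ of probability tending to one, on which
$$
\log\mathbb E[\exp(t\,e\cdot R)\mid\theta]\le n\Phi't^2/2\qquad(0\le t\le t_0).
$$
Chernoff's bound and a finite net of directions give $\varepsilon>0$ such that
$$
\mathbb P(|R|\ge r\mid\theta)\le Ce^{-r^2/(2n\Phi'')}\qquad(r\le\varepsilon n). \tag{A.4}
$$

We may also assume on $\Theta_n$ that $\max_i\theta_i=o(\sqrt n)$ and $\sum_i\theta_i^2\le2\Phi n$. Let $L_z$ be the likelihood ratio of $G$ given $(z,\theta)$ against $\mathbb P_0(\cdot\mid\theta)$, and let $L$ be its prior average. With $p_{ij}=d\theta_i\theta_j/n$,
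$$
\mathbb E_0[L_zL_{z'}\mid\theta]=\prod_{i<j}\Big(1+\frac{p_{ij}(Q_{z_iz_j}-1)(Q_{z_i'z_j'}-1)}{1-p_{ij}}\Big)\le Ce^{d\lambda^2|R|^2/(2n)}. \tag{A.5}
$$
Here we used $\sum p_{ij}^2=O(1)$ and the eigenvector expansion of $Q-1$.

Let $\mathcal B$ be the event that $\Theta_n$ holds and that two independent posterior samples satisfy $|R|\le\varepsilon n$ with conditional probability at least $1/2$. For such samples,
$$
\mathbb E[|R|^2\mid G,\theta]=\sum_{i,j}\theta_i\theta_j\,\mathbb E[q(z_i,z_j)\mid G,\theta]^2,\qquad q(a,b)=\sum_l\phi_l(a)\phi_l(b).
$$
By (A.3) and uniform integrability this has mean $o(n^2)$, so $\mathbb P(\mathcal B)\to1$.

On $\mathcal B$, the quantity $L^2$ is at most twice the prior average of $L_zL_{z'}\mathbf 1\{|R|\le\varepsilon n\}$. Thus (A.4) and (A.5) give $\mathbb E_0[L^2\mathbf 1_{\mathcal B}]\le C$. For any event $\mathcal E$ we conclude that $\mathbb P(\mathcal E)\le o(1)+\sqrt{C\,\mathbb P_0(\mathcal E)}$. ∎

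### A.2. Proof of Theorem 3.2

In both parts we choose $f$ with $f(y)\ge y$ for $y\le k-1$ and $f(y)<y$ afterwards. For such $f$, the inequality $J[f](0)<0$ implies $J[f](x)<0$ for all $x$.

For part i, take $f(y)=y(1+2\sqrt{y/\rho})$ for $y\le\rho$, and $f(y)=k-1$ for $y>\rho$. Lemma 5.1 gives $\chi(\mu)\le f(y)$ whenever $y(\mu)\le y$. Direct integration yields
$$
\rho^{\alpha}J[f](0)=\frac{2}{1/2-\alpha}+\frac{k-1}{(1+\alpha)\rho}-\frac1\alpha .
$$
If $\alpha\le\rho/(2k)\le1/8$, the first two terms sum to at most $(k+5/3)/\rho<2k/\rho\le1/\alpha$. Proposition A.1 applies.

For part ii, let $f$ be the minimum of $k-1$ and the second bound in Lemma 5.1. Then $f(y)-y\le Cy^{3/2}$ on $[0,1]$ with an absolute constant, and $f\le k\wedge2e^y$. For $\alpha\le1/4$,
$$
J[f](0)\le C+\int_1^\infty\frac{k\wedge2e^y}{y^2}\,dy-\frac1\alpha=(1+o(1))\frac{k}{\log k}-\frac1\alpha .
$$
This is negative in the stated range. ∎

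### A.3. Proof of Theorem 3.3(i)

Let $f_\delta(y)$ be the supremum of $\chi(\mu)$ over isotropic $\mu$ with $y(\mu)=y$ that are supported on $|v|_\infty\le\delta$. Scaling $\mu$ up adds information, so $f_\delta$ is nondecreasing and hence measurable.

Lemma 5.3 gives $f_\delta\to\Psi$ pointwise as $\delta\to0$, and Lemma 5.2 gives $|f_\delta-\Psi|\le C(1\wedge y^2)$. By dominated convergence, $J[f_\delta]\to J_\tau$ uniformly on $[0,\infty)$. Hence for small $\delta$ we have $J[f_\delta]<0$ on $[0,k-1]$. Beyond $k-1$ its integrand is negative.

The measures in (A.1) are supported on $|v|_\infty\le|\lambda|/\rho$. So Proposition A.1 applies with $\lambda_0=\rho\delta$. ∎

### A.4. Proof of Theorem 3.3(ii)

Constants may now depend on $Q$ and $\nu$.

*Step 1: a few revealed labels give substantial information.* Consider $\mathcal T^*$ with degree parameter $sd_{\rm KS}$, where $s=1-\sqrt\varepsilon$. Reveal each label independently with probability $\varepsilon$. Let $u$ encode the posterior of the root, and put $x=\mathbb E\langle u^2\rangle>0$ and $T=\mathbb E\langle u^4\rangle$. We claim that there is $x_0>0$ with $x\ge x_0$ for all small $\varepsilon$.

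If the root is not revealed, it sees the experiment (A.1) with $\beta=sx/\Phi$ and $y=\beta\theta^*$. Therefore
$$
x=\varepsilon(k-1)+(1-\varepsilon)\,\mathbb E\chi(\mu). \tag{A.6}
$$
Since $g$ is bounded and $0<\alpha<1$, we have $\mathbb E[y\wedge y^2]\le Cx^{1+\alpha}$. Lemma 5.2 gives $\mathbb E\chi(\mu)\ge sx-Cx^{1+\alpha}$, and so
$$
\varepsilon\le2\sqrt\varepsilon\,x+Cx^{1+\alpha}.
$$
As $2\sqrt\varepsilon\,x\le\varepsilon/2+2x^2$, this implies $\varepsilon\le Cx^{1+\alpha}$. The second bound in Lemma 5.2 gives $T\le C\varepsilon+s\lambda^2T+Cx^{1+\alpha}$. Since $|\lambda|<1$, we get $T\le Cx^{1+\alpha}$.

Suppose that $x\to0$ along a sequence $\varepsilon\to0$. For fixed $y>0$, a root with correction $y/\beta$ sees an experiment with $\int\langle v^4\rangle\,d\mu=y\lambda^2T/x\to0$. Its value of $\chi$ tends to $\Psi(y)$ by Lemma 5.3. The first equality in (A.2), with dominated convergence justified by Lemma 5.2, gives
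$$
\mathbb E\chi(\mu)=sx+\beta^{1+\alpha}\big(g(\infty)J_\tau(0)+o(1)\big).
$$
Now (A.6) forces $cx^{1+\alpha}\le2\sqrt\varepsilon\,x\le Cx^{(3+\alpha)/2}$. This is impossible because $\alpha<1$, and the claim follows.

*Step 2: an upper bound on mutual information.* Let $(1-\sqrt\varepsilon/2)d_{\rm KS}\le d\le d_{\rm KS}$. Write $Q_{ij}=Q_{z_iz_j}$ and $I_0=\mathbb E[Q_{12}\log Q_{12}]$. Let $S$ reveal each label with probability $\varepsilon$. Put each pair of vertices in a set $\mathcal A$ independently with probability $t=sd_{\rm KS}/d$. The edges in $\mathcal A$ form a graph $G'$ whose local limit has degree parameter $sd_{\rm KS}$.

Let $u_i$ encode the tree posterior of $z_i$, computed from $S$ on the $r$-neighbourhood of $i$ in $G'$. Set $u_i=0$ if that neighbourhood is not a tree. Define
$$
\psi_{ij}=1\ \text{ on }\mathcal A,\qquad \psi_{ij}=1+\lambda\langle u_iu_j\rangle\ \text{ off }\mathcal A .
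$$
These numbers lie between the smallest and largest entries of $Q$.

Build a reference law for $G$ given $(\theta,S,\mathcal A)$ by generating first the pairs in $\mathcal A$ and then the others. Use edge probability $d\theta_i\theta_j\psi_{ij}/n$ if $\theta_i\theta_j\le cn$, for a small $c$, and $1/2$ otherwise. The conditional mutual information of $z$ and $G$ is at most the expected divergence from this reference law, which is a sum of Bernoulli divergences.

After multiplication by $n$, each of these is at most $C\theta_i\theta_j$. For bounded corrections it equals
$$
d\theta_i\theta_j\big(Q_{ij}\log(Q_{ij}/\psi_{ij})-Q_{ij}+\psi_{ij}\big)+o(1).
$$
On $\mathcal A$ its mean tends to $dI_0$. Off $\mathcal A$, the factor $\theta_i\theta_j$ size-biases both roots in the local limit, and $\psi_{ij}$ becomes the conditional mean of $Q_{ij}$. The mean therefore tends to $d(I_0-\mathbb E\,\psi\log\psi)$. Here $\psi=1+\lambda\langle uu'\rangle$, and $u,u'$ are independent depth-$r$ posteriors on $\mathcal T^*$.

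By Step 1 and martingale convergence, we can fix $r$ with $\mathbb E\langle u^2\rangle\ge x_0/2$. Isotropy then gives
$$
\mathbb E\,\psi\log\psi\ge c\,\mathbb E(\psi-1)^2=\frac{c\lambda^2(\mathbb E\langle u^2\rangle)^2}{k-1}\ge c',
$$
with $c'>0$ independent of $\varepsilon$. Finally, $I(z;G)\le I(z;S)+I(z;G\mid\theta,S,\mathcal A)$ and $d(1-t)\ge\sqrt\varepsilon\,d_{\rm KS}/2$. For a sufficiently small fixed $\varepsilon$, we conclude that
$$
\limsup_n\frac{I(z;G)}n\le\frac{dI_0}2+\varepsilon\log k-c\sqrt\varepsilon<\frac{dI_0}2. \tag{A.7}
$$

*Step 3: recovery without the corrections.* Put $\delta_n=\mathbb E\,|\mathbb E[Q_{12}\mid G]-1|$. Order the pairs. Let $\mathcal F_{ij}$ be generated by the adjacency entries preceding $\{i,j\}$, and let $\bar Q_{ij}=\mathbb E[Q_{ij}\mid\mathcal F_{ij}]$.

The variable $(Q_{ij}/\bar Q_{ij})^{Y_{ij}}$ has mean one if $z$ and $Y_{ij}$ are made conditionally independent given $\mathcal F_{ij}$. The chain rule and the Donsker–Varadhan inequality give
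$$
I(z;G)\ge\sum_{i<j}\mathbb E\big[Y_{ij}\log(Q_{ij}/\bar Q_{ij})\big].
$$
We have $n\,\mathbb E[Y_{ij}\log Q_{ij}]\to dI_0$. Conditioning on $(z,\theta,\mathcal F_{ij})$, and then using Cauchy–Schwarz and Jensen,
$$
n\,\mathbb E[Y_{ij}\log\bar Q_{ij}]\le C\,\mathbb E[\theta_i\theta_j|\bar Q_{ij}-1|]\le C\sqrt{\delta_n}.
$$
Comparison with (A.7) shows that $\liminf\delta_n>0$.

For the Posterior Estimator, $\mathbb E\,n^{-1}\sum_jf_j(Q_{1j}-1)=(1-1/n)\delta_n$. Since $Q_{1j}-1=(Q(e_{z_j}-\pi))_{z_1}$, the left side is at most $C\,\mathbb E\,\mathrm{corr}(f)$. ∎

### A.5. Proof of Theorem 3.4

The function $\tau\mapsto J_\tau(0)$ is continuous on $(3,4)$. It tends to $-\infty$ as $\tau\downarrow3$, because $\Psi$ is bounded. It tends to $+\infty$ as $\tau\uparrow4$, by Lemma 5.4(i). This also proves the last assertion of the theorem.

By Lemma 5.4(ii),
$$
y_0^{\tau-1}J_\tau(0)=\int_0^\infty h(y)(y_0/y)^{\tau-1}dy
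$$
is strictly increasing in $\tau$, so the root is unique. The single sign change also shows that $J_\tau(0)<0$ implies $J_\tau(x)<0$ for every $x$. Lemma 5.4(iii) gives the asymptotics. ∎

### A.6. Proof of Theorem 3.1

*Testing.* For bounded corrections, the number of $\ell$-cycles is asymptotically Poisson with mean $(d\Phi)^\ell\,\mathrm{tr}(P^\ell)/(2\ell)$ (Bollobás, Janson and Riordan, 2007, Section 17). The expected number of cycles through a correction exceeding $t$ is at most $C_\ell\,\mathbb E[\theta^2;\theta>t]$. So truncation extends this limit to all $\nu$ with $\Phi<\infty$.

For even $\ell$, the two limiting means differ by at least $(d\Phi\lambda)^\ell/(2\ell)$, and both variances are at most $k(d\Phi)^\ell/(2\ell)$. The limiting errors are therefore $O(\ell(d\Phi\lambda^2)^{-\ell})$. Let $\ell\to\infty$ slowly. The expected number of paths of length $\ell$ is at most $nC^\ell$, so with high probability the count takes polynomial time.

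*Recovery, Step 1: marks.* Condition on the labels and corrections of the probes. With high probability these corrections are at most $\sqrt n$, and
$$
n^{-1}\sum_{j\in V_t}\theta_je_{z_j}=\eta\pi+O(n^{-1/3})\qquad(t=1,2,3).
$$
Assume this. The marks $\omega_i=(\theta_i,z_i,D_i^{(1)},D_i^{(2)},D_i^{(3)})$, $i\in V$, are then i.i.d., and the edges inside $V$ are independent given the marks.

Given $(\theta_i,z_i)$ with $\theta_i\le L:=n^{1/10}$, the three counts are independent. Each has mean $\eta d\theta_i(1+O(n^{-1/3}))$ and is within $O(n^{-1/5})$ of $\mathrm{Poi}(\eta d\theta_i)$ in total variation. The retention probability is at most $Ce^{-c(\theta_i\wedge L)}$. Hence, with high probability, every retained vertex has $\theta_i,D^{(1)}_i,D^{(2)}_i\le L$. We add this condition to the definition of retention, which changes $\mathbb E\,\mathrm{corr}(f)$ by $o(1)$.

Let $m_n$ be the law of a mark restricted to the event of retention. Each moment of $m_n$ is bounded uniformly in $n$.

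*Step 2: transfer matrices.* Define
$$
F=\Big(\theta e_z,\frac{D^{(1)}}{\eta d}\Big),\qquad F'=\Big(\theta e_z,\frac{D^{(2)}}{\eta d}\Big),\qquad S=d\begin{pmatrix}Q&0\\0&-1\end{pmatrix},\qquad \Sigma_n=\int F'F^{\mathsf T}dm_n .
$$
A step from $i$ to $j$ has conditional mean $F(\omega_i)^{\mathsf T}SF'(\omega_j)/n$. After its interior marks are integrated out, a segment of $r$ steps from $i$ to $j$ has mean
$$
n^{-r}F(\omega_i)^{\mathsf T}S(\Sigma_nS)^{r-1}F'(\omega_j).
$$

Put $\bar e_a=(e_a,1)$. By Step 1, $\Sigma_n=\Sigma+O(n^{-1/5})$, where $\Sigma=\Phi_M\,\mathbb E[\bar e_z\bar e_z^{\mathsf T}]$. Since $\bar e_a^{\mathsf T}S\bar e_b=d(Q_{ab}-1)$, we have $\|(\Sigma S)^r\|\le C\kappa^r$. Expanding in the perturbation gives, uniformly in $r\le\ell$,
$$
\|(\Sigma_nS)^r-(\Sigma S)^r\|\le C\kappa^r\big((1+Cn^{-1/5})^r-1\big)=o(\kappa^r). \tag{A.8}
$$

There are $(1+o(1))N^{\ell-1}$ paths from $1$ to $j$. The integrals of $\phi_2(z)F$ and $\phi_2(z)F'$ against $m_n$ both converge to the same positive multiple of $\mathbb E[\phi_2(z)\bar e_z]$. Since $\ell$ is even, (A.8) yields
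$$
\mathbb E[Z_j\phi_2(z_1)\phi_2(z_j)]=c+o(1),\qquad c>0. \tag{A.9}
$$

*Step 3: the second moment.* Take two paths $\gamma,\gamma'$ from $1$ to $j$. Their common vertices and edges form $b$ disjoint subpaths, counting isolated common vertices, with $e$ edges in total. Each of $\gamma,\gamma'$ also has $b-1$ private segments.

Let $H=1+|F|+|F'|$. By (A.8), a private segment of $r$ steps contributes at most $C(\kappa/n)^r$ times the values of $H$ at its two ends.

A common edge contributes at most $(d\theta\theta'Q_{zz'}+Cn^{-3/5})/n$ in absolute value. The kernel in parentheses has norm $d\Phi_M+O(n^{-1/5})$ on $L^2(m_n)$. At most two private segments meet each end of a common subpath, and $\int H^4dm_n\le C$. So a common subpath with $r\ge0$ edges, together with its factors $H$, contributes at most $C(d\Phi_M/n)^r$. Consequently,
$$
|\mathbb EX_\gamma X_{\gamma'}|\le C^b(d\Phi_M/n)^e(\kappa/n)^{2(\ell-e)}.
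$$

Each intersection pattern is realised by at most $N^{2\ell-e-b}$ pairs of paths. As $\mathbb Ew_\gamma w_{\gamma'}\le2$, each pattern contributes at most $C^bN^{2-b}s_0^{-e}$ to $\mathbb EZ_j^2$. There are three cases.

- If $b=1$, the paths coincide. The contribution is at most $CNs_0^{-\ell}\le C$.
- If $b=2$, they share an initial and a final subpath. There are at most $e+1$ patterns for each $e$, and $\sum_e(e+1)s_0^{-e}<\infty$.
- If $b\ge3$, a pattern is determined by the length, orientation and two starting positions of each common subpath. There are at most $(C\ell^3)^b$ patterns, and the total contribution is $o(1)$.

Thus $\mathbb EZ_j^2\le C$. With (A.9), this gives
$$
\mathbb E[f_j\phi_2(z_1)\phi_2(z_j)]\ge(c-C/K-o(1))/K,
$$
which is positive for large $K$. Average over $j$, and note that $|n^{-1}\sum_jf_j\phi_2(z_j)|\le C\,\mathrm{corr}(f)$. ∎

## Appendix B. Proofs of Technical Lemmas

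### B.1. Proof of Lemma 5.1

Work under a Poisson process of intensity $\mu$. Label $a$ has likelihood ratio $\Lambda_a=\prod_i(1+v_{i,a})$, and $\mathbb E\Lambda_a\Lambda_b=e^{\Gamma_{ab}}$. Put $\bar\Lambda=\langle\Lambda\rangle$ and $V=\langle\Lambda^2\rangle-\bar\Lambda^2$. Then $\chi=\mathbb E[V/\bar\Lambda]$, and $V/\bar\Lambda^2=\langle u^2\rangle\le\rho^{-1}-1$. Hence
$$
V/\bar\Lambda=V+(V/\bar\Lambda)(1-\bar\Lambda)\le V+\sqrt{(\rho^{-1}-1)V}\,|1-\bar\Lambda| .
$$
Since $\sum_b\pi_b\Gamma_{ab}=0$, Cauchy–Schwarz gives $\chi\le A+\sqrt{(\rho^{-1}-1)AB}$, where
$$
A=\sum_a\pi_a(e^{\Gamma_{aa}}-1)\ge\mathbb EV,\qquad B=\mathbb E(1-\bar\Lambda)^2=\sum_{a,b}\pi_a\pi_b(e^{\Gamma_{ab}}-1-\Gamma_{ab}).
$$

If $y\le\rho$, then $|\Gamma_{ab}|\le y/\rho\le1$. Use $e^t-1-t\le0.72\,t^2$ for $|t|\le1$, together with $\Gamma_{ab}^2\le\Gamma_{aa}\Gamma_{bb}$. This gives $A\le y(1+0.72\,y/\rho)$ and $B\le0.72\,y^2$, which imply the first bound.

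In the uniform isotropic case, $A=e^y-1$ and
$$
B\le\frac{e^y-1-y}{k}+\frac{y^2}{2k(k-1)}\le\frac{e^y-1-y}{k-1}.
$$
This gives the second bound. ∎

### B.2. Proof of Lemma 5.2

Both bounds are immediate for $y\ge1$. Let $u_t$ encode the posterior in the experiment $t\mu$, for $0\le t\le1$. This is a jump process with $\mathbb Eu_t=0$. A point $v$ arrives at rate $m\,\mu(dv)$ and moves $u$ by $w/m$, where
$$
m=1+\langle uv\rangle,\qquad w=(1+u)(v-\langle uv\rangle).
$$
Let $\varphi(u)$ be $\langle u^2\rangle$ or $\langle u^4\rangle$. Since $\int w\,d\mu=0$,
$$
\frac{d}{dt}\mathbb E\varphi(u_t)=\mathbb E\int R(u_t,v)\,\mu(dv),\qquad R=m\{\varphi(u+w/m)-\varphi(u)\}-\nabla\varphi(u)\cdot w .
$$
Note that $R(0,v)=\varphi(v)$, and that
$$
R=m^{-1}\int_0^1(1-r)\,\nabla^2\varphi(u+rw/m)[w,w]\,dr .
$$

If $|v|_\infty\le1/2$, then $m\ge1/2$ and $|R|\le C|v|^2$. Otherwise the same bound holds because $R$ is bounded. In particular, $\mathbb E|u_t|^2\le Cy$.

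If $|u|_\infty\le1/2$, then again $m\ge1/2$. Since $w$ is linear in $v$, the first two $u$-derivatives of $R$ are $O(|v|^2)$ in this region. Combining these estimates gives, for all $u$ and $v$,
$$
|R(u,v)-\varphi(v)-\nabla_uR(0,v)\cdot u|\le C|u|^2|v|^2 .
$$
The linear term has mean zero at $u=u_t$. Integrating in $v$ and $t$ gives $|\mathbb E\varphi(u_1)-\int\varphi\,d\mu_{}|\le Cy^2$. ∎

### B.3. Proof of Lemma 5.3

Condition on $z=c$. The vector $(\log\Lambda_a)_a$ is compound Poisson. The region $|v|_\infty>1/2$ has vanishing $\mu_j$-mass and can be discarded, and $\int|v|^3d\mu_j\to0$ by Cauchy–Schwarz.

Expanding $\log(1+v_a)$ and using $\int v\,d\mu_j=0$, the mean tends to $(\Gamma_{ac}-\Gamma_{aa}/2)_a$ and the covariance tends to $\Gamma$. The remainder in the log-characteristic function tends to zero. Up to a shift common to all coordinates, this Gaussian limit is the law of the log-likelihood vector of $W$. The result follows because $\langle u^2\rangle$ is a bounded continuous function of that vector, unchanged by such shifts. ∎

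### B.4. Proof of Lemma 5.4

*Two communities.* Put $\sigma^2=y/(\pi_1\pi_2)$ and $m=|\pi_1-\pi_2|$. The log-likelihood ratio $\ell$ is $N(\pm\sigma^2/2,\sigma^2)$. Its two densities are $K(\ell)e^{\pm\ell/2}$, where
$$
K(\ell)=(2\pi\sigma^2)^{-1/2}e^{-\ell^2/(2\sigma^2)-\sigma^2/8}.
$$
Therefore
$$
\Psi=\pi_1\pi_2\int K(\ell)\,\frac{4\sinh^2(\ell/2)}{\pi_1e^{\ell/2}+\pi_2e^{-\ell/2}}\,d\ell,\qquad y=\pi_1\pi_2\int K(\ell)\,2\ell\sinh(\ell/2)\,d\ell .
$$
Symmetrising in $\ell$, and writing $w=\tanh(\ell/2)$, we obtain
$$
h(y)=8\pi_1\pi_2\int_0^\infty K(\ell)\sinh(\ell/2)\,B(w)\,d\ell,
$$
where
$$
B(w)=\frac{w}{1-m^2w^2}-\operatorname{artanh}w=\sum_{j\ge1}\Big(m^{2j}-\frac1{2j+1}\Big)w^{2j+1}.
$$
The condition $\rho<p_*$ is equivalent to $m^2>1/3$. The first term of the series gives $h(y)\sim(3m^2-1)y^2/(4\pi_1\pi_2)$, which proves part i.

The sequence $(2j+1)m^{2j}$ is log-concave, equals one at $j=0$, and tends to zero. So the coefficients of $B$ change sign once, from positive to negative. Dividing $B$ by a suitable power of $w$ makes it strictly decreasing. Hence $B$ changes sign once, at a point corresponding to some $\ell_0$.

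It follows that $\int_0^\infty e^{(\ell_0^2-\ell^2)/(2\sigma^2)}\sinh(\ell/2)B(w)\,d\ell$ is strictly decreasing in $\sigma$. This integral has the sign of $h$, which proves part ii.

*Uniform prior.* Put $\gamma=ky/(k-1)$, and let $p$ be the posterior. Write $\mathbb E_1$ for expectation given $z=1$. Under this conditioning, $p_a=\Lambda_a/\sum_b\Lambda_b$, where
$$
\Lambda_1=e^{\gamma/2+\sqrt\gamma Z_1},\qquad \Lambda_b=e^{-\gamma/2+\sqrt\gamma Z_b}\quad(b\ge2),
$$
and the $Z_b$ are independent standard normals. Also $1+\Psi=k\,\mathbb E|p|^2=k\,\mathbb E_1p_1$.

In a Gaussian channel of signal-to-noise ratio $\gamma$, the derivative of the minimum mean squared error is $-\mathbb E\,\mathrm{tr}(\mathrm{Cov}^2)$, where $\mathrm{Cov}$ is the posterior covariance (Payaró and Palomar, 2009). Here $\mathrm{Cov}=\mathrm{diag}(p)-pp^{\mathsf T}$, so
$$
\Psi'=\frac{k^2}{k-1}\,\mathbb E\,\mathrm{tr}(\mathrm{Cov}^2)=1+\frac{(k-4)\Psi-2\,\mathbb E\langle u^3\rangle+\mathbb E\langle u^2\rangle^2}{k-1}. \tag{B.1}
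$$
As $y\to0$, the last two terms of the numerator are $O(y^{3/2})$. Thus $h(y)\sim(k-4)y^2/(2(k-1))$, which proves part i.

For part ii, let $k$ be large and consider three ranges of $y$.

*Range $0<y\le1$.* By the arithmetic–geometric mean inequality, $kp_1\le\Lambda_1/(\prod_b\Lambda_b)^{1/k}$. The logarithm of the right side is $N(y,y)$. Hence
$$
1+3\Psi+\mathbb E\langle u^3\rangle=\mathbb E_1(kp_1)^2\le e^{4y}\le1+54y .
$$
Now (B.1) gives $(k-1)h'\ge(k+2)h+(k-106)y$. So $h>0$ in this range.

*Range $1\le y\le9\log k$.* Jensen's inequality in $\Lambda_2,\dots,\Lambda_k$ gives
$$
1+\Psi\ge k\,\mathbb E\frac{\Lambda_1}{\Lambda_1+k}\ge e^\gamma-\frac{e^{3\gamma}}k. \tag{B.2}
$$
For $1\le y\le\frac13\log k$, this yields $\Psi\ge(1-o(1))e^y-1>y$. At $y=\frac13\log k$ it yields $\Psi>9\log k$. Since $\Psi$ is increasing, $h>0$ on the whole range.

*Range $y\ge9\log k$.* We have
$$
\mathbb E\,\mathrm{tr}(\mathrm{Cov}^2)\le\mathbb E_1(1-p_1)\le\sum_{b\ge2}\mathbb E\sqrt{\Lambda_b/\Lambda_1}=(k-1)e^{-\gamma/4}.
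$$
Thus $\Psi'\le k^{-1/4}<1$, and $h$ decreases strictly to $-\infty$. This proves part ii.

For part iii, note that $\sum_ap_a^3\ge|p|^4$. This gives $\mathrm{tr}(\mathrm{Cov}^2)\le|p|^2(1-|p|^2)\le|p|^2(1-1/k)$, so $\Psi'\le1+\Psi$. Hence $0\le h\le e^y-1-y$ on $[0,1]$, and
$$
J_\tau(0)=O(1)+\int_1^\infty\Psi(y)\,y^{-2-\alpha}dy-\frac1\alpha .
$$

Fix a small $\delta>0$. At $y=(2+\delta)\log k$, the first inequality in (B.2) gives $\Psi/k\to1$.

At $y=(2-\delta)\log k$, the number of $b\ge2$ with $Z_b\ge\sqrt\gamma$ is binomial, with mean at least $cke^{-\gamma/2}/\sqrt\gamma=k^{\delta/2-o(1)}$. Each such $b$ has $\Lambda_b\ge e^{\gamma/2}$. Outside an event of probability $k^{-c(\delta)}$, we therefore have both $\sum_{b\ge2}\Lambda_b\ge ck/\sqrt{\log k}$ and $\Lambda_1\le k^{1-\delta/4}$. Thus $\Psi\le k^{1-c'(\delta)}$ at this point.

Since $\Psi$ is increasing and at most $k$, and $\alpha=t\log k/k$, the integral equals $(1+o(1))k/(2\log k)$. This proves part iii. ∎

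## References

Abbe, E. and Sandon, C. (2018). Proof of the achievability conjectures for the general stochastic block model. *Comm. Pure Appl. Math.* 71.

Alon, N., Yuster, R. and Zwick, U. (1995). Color-coding. *J. ACM* 42.

Banks, J., Moore, C., Neeman, J. and Netrapalli, P. (2016). Information-theoretic thresholds for community detection in sparse networks. arXiv:1607.01760.

Bollobás, B., Janson, S. and Riordan, O. (2007). The phase transition in inhomogeneous random graphs. *Random Structures Algorithms* 31.

Caltagirone, F., Lelarge, M. and Miolane, L. (2018). Recovering asymmetric communities in the stochastic block model. *IEEE Trans. Netw. Sci. Eng.* 5.

Coja-Oghlan, A., Krzakala, F., Perkins, W. and Zdeborová, L. (2018). Information-theoretic thresholds from the cavity method. *Adv. Math.* 333.

Decelle, A., Krzakala, F., Moore, C. and Zdeborová, L. (2011). Asymptotic analysis of the stochastic block model for modular networks and its algorithmic applications. *Phys. Rev. E* 84.

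Giardinà, C., Giberti, C., van der Hofstad, R., Janssen, G. and Maitra, N. (2025). Annealed Potts models on rank-1 inhomogeneous random graphs. Preprint.

Gu, Y. and Polyanskiy, Y. (2023). Uniqueness of BP fixed point for the Potts model and applications to community detection. arXiv:2303.14688.

Gulikers, L., Lelarge, M. and Massoulié, L. (2017). Non-backtracking spectrum of degree-corrected stochastic block models. *ITCS*.

Gulikers, L., Lelarge, M. and Massoulié, L. (2018). An impossibility result for reconstruction in the degree-corrected stochastic block model. *Ann. Appl. Probab.* 28.

van der Hofstad, R. (2024). *Random Graphs and Complex Networks*, Vol. 2. Cambridge University Press.

Hopkins, S. and Steurer, D. (2017). Efficient Bayesian estimation from few samples: community detection and related problems. *FOCS*.

Iglói, F. and Turban, L. (2002). First- and second-order phase transitions in scale-free networks. *Phys. Rev. E* 66.

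Karrer, B. and Newman, M. (2011). Stochastic blockmodels and community structure in networks. *Phys. Rev. E* 83.

Luby, M., Mitzenmacher, M., Shokrollahi, A. and Spielman, D. (2001). Efficient erasure correcting codes. *IEEE Trans. Inform. Theory* 47.

Massoulié, L. (2014). Community detection thresholds and the weak Ramanujan property. *STOC*.

Méasson, C., Montanari, A. and Urbanke, R. (2008). Maxwell construction: the hidden bridge between iterative and maximum a posteriori decoding. *IEEE Trans. Inform. Theory* 54.

Mossel, E., Neeman, J. and Sly, A. (2015). Reconstruction and estimation in the planted partition model. *Probab. Theory Related Fields* 162.

Mossel, E., Neeman, J. and Sly, A. (2018). A proof of the block model threshold conjecture. *Combinatorica* 38.

Mossel, E., Sly, A. and Sohn, Y. (2022). Exact phase transitions for stochastic block models and reconstruction on trees. arXiv:2212.03362.

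Mossel, E., Sly, A. and Sohn, Y. (2024). Weak recovery, hypothesis testing, and mutual information in stochastic block models and planted factor graphs. arXiv:2406.15957.

Mukherjee, R. and Sen, S. (2017). Testing degree corrections in stochastic block models. arXiv:1705.07527.

OpenAI (2026). The exact reconstruction threshold for the three-state symmetric channel. Preprint, github.com/openai/math.

Payaró, M. and Palomar, D. (2009). Hessian and concavity of mutual information, differential entropy, and entropy power in linear vector Gaussian channels. *IEEE Trans. Inform. Theory* 55.

Sly, A. (2011). Reconstruction for the Potts model. *Ann. Probab.* 39.

Sohn, Y. and Wein, A. (2025). Sharp phase transitions in estimation with low-degree polynomials. arXiv:2502.14407.

Stephan, L. and Massoulié, L. (2022). Non-backtracking spectra of weighted inhomogeneous random graphs. *Math. Stat. Learn.* 5.
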